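# Scaling laws for the quasi-normal acoustic frequencies of the Bondi and Michel flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaverra and Sarbach showed that the quasi-normal acoustic frequencies of the Newtonian Bondi flow are proportional to the surface gravity $\kappa$ of the sonic horizon. The factors of proportionality depend on the adiabatic index $\gamma$ and were computed numerically.

We determine the weakly damped frequencies with oscillation frequency large compared to $\kappa$. Our error bounds are uniform over all Bondi flows and all relativistic Michel flows with $1<\gamma\le2$, at any temperature. The decay rates are always comparable to $\kappa$. The oscillation frequencies are comparable to $\ell\kappa/\sqrt\delta$, where $\delta^2=(5-3\gamma+9v_c^2/c^2)/2$ and $v_c$ is the sound speed at the sonic horizon. For fixed $\gamma<5/3$ we prove that the relativistic spectrum converges to the Newtonian one. For $\gamma=5/3$, scaling with $\kappa$ fails: in terms of the sound speed at infinity, $\kappa\propto v_\infty^2$, whereas the oscillation frequencies are proportional to $v_\infty^{7/4}$.

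**Keywords:** accretion · analogue black holes · quasi-normal modes

## 1 Introduction

The steady radial accretion of a gas into a nonrotating black hole is described by the Bondi flow [1] in Newtonian theory and by the Michel flow [2] in general relativity. Sound waves in these flows propagate on an effective geometry [3,4] which is itself a black hole, with its horizon at the sonic sphere $r=r_c$. The flows therefore ring at quasi-normal frequencies $s=\sigma+i\omega$.

Chaverra, Morales and Sarbach [5] computed these frequencies for the Michel flow with $\gamma=4/3$. They observed that $s/\kappa$ is nearly constant when $r_c$ is much larger than the Schwarzschild radius $r_H$. Chaverra and Sarbach [6] then rescaled the Newtonian mode equation and proved that, for the Bondi flow, $s/\kappa$ does not depend on the mass or on $v_\infty$. Their numerical data suggested that $\omega/\kappa$ diverges roughly like $(5/3-\gamma)^{-0.25}$. This leaves open whether the relativistic frequencies converge to the Newtonian ones, what law governs $s/\kappa$, and what happens for $\gamma\ge5/3$, which includes the monatomic gas.

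In this article we answer these questions for the ringing modes. We first prove that every flow has exactly one circular sound ray. Its angular velocity $\Omega$ and Lyapunov exponent $\Lambda$ are comparable to $\kappa/\sqrt\delta$ and $\kappa$, respectively. We then show (Theorem 1) that for angular momentum number $\ell$ and overtone number $n$,

$$
\omega_n=\sqrt{\ell(\ell+1)}\,\Omega\,\big[1+O(\delta/\ell^2)\big],\qquad
\sigma_n=-\big(n+\tfrac12\big)\Lambda\,\big[1+O(\delta/\ell^2)\big].
\tag{1}
$$

The constants do not depend on the flow, and there are no other weakly damped modes with $\omega\gg\kappa$. Since the small parameter is $\delta/\ell^2$, Eq. (1) covers even the dipole when $\delta$ is small. Theorem 2 establishes the Newtonian limit. Theorem 3 evaluates Eq. (1) explicitly near $\gamma=5/3$, across the whole Newtonian–relativistic transition.

The closest earlier result on $\Omega$ is due to Foglizzo [7]. He found that the refraction cut-off of the Newtonian flow, which equals $\sqrt{\ell(\ell+1)}\,\Omega$, scales like $(5-3\gamma)^{-5/4}$, and he fitted its prefactor. That work concerns real frequencies and not quasi-normal modes.

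The relation between quasi-normal modes and circular null geodesics is well known [8] and was applied to the Bondi flow in [6]. For a fixed potential it is made rigorous by the theory of barrier-top resonances [9,10], which has been applied to the Schwarzschild metric as $\ell\to\infty$ [11–13]. We follow the complex scaling strategy of these works, including Zworski's device of a frequency-dependent contour (see [13]). The new difficulty is that our potentials are known only implicitly and form a family which degenerates as $\delta\to0$.

## 2 Transonic Bondi and Michel flows

We set $c=1$. Let $\rho$ be the density, $u$ the magnitude of the radial component of the four-velocity, $v$ the sound speed and $h=e_0+\mathrm{const}\cdot\rho^{\gamma-1}$ the enthalpy. The Michel flow satisfies

$$
r^2\rho u=\mathrm{const},\qquad 1-\frac{r_H}{r}+u^2=\Gamma^2,\qquad \Gamma:=\frac{h_\infty}{h}.
$$

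For each $1<\gamma\le2$ and $\rho_\infty>0$ there is a unique global transonic accretion solution, and it is subsonic for $r>r_c$ [14,15]. Put $a=\gamma-1$, $q=v^2$ and $b=q(r_c)$. At the sonic sphere,

$$
u_c^2=\frac{r_H}{4r_c}=\frac{b}{1+3b},\qquad \Gamma_c^{-2}=1+3b .
$$

Let $t=\ln(r/r_c)$, $\zeta=\ln(\rho/\rho_c)$ and $E=(e^{a\zeta}-1)/a$. Then $h/h_c=1+bE$ and $(v/v_c)^2=e^{a\zeta}/(1+bE)$, and the flow equations become

$$
\Phi(t,\zeta):=e^{-4t-2\zeta}-4e^{-t}+3+\frac{E(2+bE)}{(1+bE)^2}=0 .
\tag{2}
$$

The Bondi flow, with $1<\gamma<5/3$, is the case $b=q=0$, $\Gamma=1$, $h=\mathrm{const}$. A *flow* will mean a member of either family. Unless stated otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are independent of the flow and of $\ell$.

Let $\varsigma=\sqrt{1+3b}$. For a Michel flow, $q=a(1-e_0/h)$. Hence $b<a$ and

$$
v_\infty^2=b\varsigma-a(\varsigma-1).
\tag{3}
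$$

Positivity of the left side gives $a<\varsigma(\varsigma+1)/3\le\frac23+\frac32b$. We may therefore label flows by

$$
\delta:=\sqrt{1-\tfrac32a+\tfrac92b}\in(0,2],\qquad \eta:=\frac{9b}{2\delta^2}\in[0,2),
$$

so that $a=\frac23-\frac23(1-\eta)\delta^2$ and $b=\frac29\eta\delta^2$. Bondi flows have $\eta=0$, and Michel flows with $\gamma=5/3$ have $\eta=1$.

A prime denotes $d/dt$. We write $m=u^2/(v\Gamma)^2$ for the squared Mach number, $\mu=1-m$, and

$$
P(t):=2(1-\eta)(e^t-1-t)+2\eta(\cosh t-1).
\tag{4}
$$

For $t>0$ and $0\le\eta\le2$ one has $0<P\le2e^t$, as is seen by checking $\eta=0$ and $\eta=2$.

**Lemma 1.** *(i) The functions $\zeta$ and $\mu/(\delta t)$ are holomorphic and uniformly bounded on a fixed disc about $t=0$, and they depend holomorphically on $(\delta,\eta)$. Moreover, $\zeta'(0)=-3/(2+\delta)$ and $\mu/(\delta t)=2+O(t)$.*

*(ii) On any fixed interval $[0,\bar t\,]$, as $\delta\to0$,*

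$$
\zeta=-\tfrac32t+O(\delta),\qquad \mu/\delta=2\sqrt P+O(\delta),
$$

*and these relations may be differentiated.*

*Proof.* Substitute $\zeta=-\frac32t+\delta tY$ in $e^t\Phi$. The result vanishes to second order at $t=0$. It also vanishes to second order at $\delta=0$, because for $(a,b)=(\frac23,0)$ it equals $e^{-2\delta tY}-4+3e^{2\delta tY/3}$. Hence $\Psi:=e^t\Phi/(\delta t)^2$ is holomorphic in $(t,Y,\delta,\eta)$ wherever $1+bE\ne0$.

At $(a,b)=(\frac23,0)$ and $\zeta=-\frac32t$ one has $e^t\partial_a\Phi=\frac92(e^t-1-t)$ and $e^t\partial_b\Phi=-\frac{27}2(\cosh t-1)$. Taylor expansion then gives

$$
\Psi|_{t=0}=\tfrac83Y^2-\tfrac23\big(\tfrac32-\delta Y\big)^2,\qquad
\Psi|_{\delta=0}=\tfrac83Y^2-\frac{3P}{2t^2}.
$$

Since $\partial_\zeta\Phi=2\mu e^{a\zeta}(1+bE)^{-3}$, we also have

$$
\frac{\mu}{\delta t}=\tfrac12e^{-t-a\zeta}(1+bE)^3\,\partial_Y\Psi .
$$

The subsonic branch is thus the one with $\partial_Y\Psi>0$. At $t=0$ it is the root $Y=3/(4+2\delta)$, where $\partial_Y\Psi=4$. At $\delta=0$ it is the root $Y=3\sqrt P/(4t)$, where $\partial_Y\Psi=4\sqrt P/t$. Both claims follow from the implicit function theorem and the compactness of the square $0\le\delta,\eta\le2$. ∎

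Away from the horizon we use an autonomous system whose variables remain bounded as $\delta\to0$. Define

$$
p=-\zeta',\qquad W=\frac{a-q}2,\qquad A=1+\frac{a-3q}2,\qquad Q=Ap^2-4p+3,
$$

$$
k=\frac{2-Ap}{\mu},\qquad J=\frac Q{\mu^2},\qquad K=\frac q{\mu^2}.
$$

Then $W\ge0$, $0<A\le\frac32$, and

$$
(\ln v)'=-Wp,\qquad (\ln\Gamma)'=qp,\qquad (\ln u)'=p-2,\qquad A'=3Wpq .
$$

Differentiating Eq. (2) shows that $\mu p+2m$ is a constant multiple of $1/(rv^2\Gamma^2)$. Differentiate once more and use $2(A-1)p-1=Q-k\mu(2-p)$. With $Z:=(2m+\mu p)J-kp(2-p)$, this gives

$$
\begin{aligned}
p'&=\mu Z, & \mu'&=2mk\mu, & k'&=-2mk^2-AZ-3W\mu p^2K,\\
J'&=3Wp^3K-2kZ-4mkJ, & K'&=-(2Wp+4mk)K .
\end{aligned}
\tag{5}
$$

Since $q=\mu^2K$, the right sides are polynomials in $(a,p,\mu,k,J,K)$. With $\Delta:=4-3A$, which equals $\delta^2$ at $t=0$, we also have

$$
Ap+k\mu=2,\qquad Q=3-2p-k\mu p,\qquad AQ=(k\mu)^2-\Delta .
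\tag{6}
$$

Below, $t_1>0$ is a fixed, sufficiently small number.

**Lemma 2.** *For $t>0$ one has $0<p\le\frac32$, $J\ge0$ and $k\ge0$. For $t\ge t_1$, the quantities $k,J,K$ are uniformly bounded and $\mu\gtrsim\delta$.*

*Proof.* At $p=0$ one has $\mu p'=6m>0$, so $p$ stays positive. Hence $\Delta$ is constant for a Bondi flow and strictly decreasing for a Michel flow.

On the initial interval where $\Delta>0$, the smaller root $p_-=3/(2+\sqrt\Delta)$ of $Q$ is nondecreasing, and $p=p_-$ at $t=0$. If $p_-<p<\frac32$, then $Q<0$ and $k>0$, so $p'<0$. Thus $p\le p_-$ on this interval, which implies the three inequalities there.

Where $\Delta<0$, Eq. (6) gives $J>0$. At $p=\frac32$ one has $\mu p'=-\frac32\Delta>0$, and at $k=0$ one has $k'<0$. An inequality $p>\frac32$ or $k<0$ would therefore persist to infinity. The first contradicts $\rho_\infty>0$, and the second contradicts $\mu\to1$.

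It follows that $\mu\ge\mu(t_1)\gtrsim\delta$ for $t\ge t_1$. Since $q\le b\lesssim\delta^2$ and $|\Delta|\le3\delta^2$, both $K$ and $\Delta/\mu^2$ are bounded. If $k\ge4$, then $m\ge\frac12$ and $k'\le-k^2+\frac32k<0$. So $k\le\max\{4,k(t_1)\}$, which is bounded by Lemma 1.

Finally, if $A\ge1$, Eq. (6) gives $J\le k^2+|\Delta|/\mu^2$. If $A\le1$, then $k\mu\ge\frac12$ and $Q\le3$, so $J\le12k^2$. ∎

## 3 The acoustic metric and its circular sound rays

Outside the sonic horizon the acoustic metric is [3,5]

$$
\mathfrak G=\frac{\rho}{hv}\Big[-v^2\Gamma^2\mu\,dT^2+\frac{dr^2}{\Gamma^2\mu}+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)\Big].
$$

Set

$$
\mathcal N=v\Gamma^2\mu,\qquad H=\frac{v^2\Gamma^2\mu}{r^2},\qquad R=r\sqrt{\frac\rho{hv}},\qquad dr_*=\frac{dr}{\mathcal N}.
$$

By Lemma 1 the surface gravity is $\kappa=\frac12\,d\mathcal N/dr|_{r_c}=v_c\Gamma_c^2\delta/r_c$. Circular sound rays are the critical points of $H$. At a maximum, $\Omega^2=H$ and $\Lambda^2=-\partial_{r_*}^2H/(2H)$ [8].

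It is convenient to use the dimensionless functions

$$
\mathcal M:=\frac{\mathcal N}{\kappa r}=\frac{v\Gamma^2}{v_c\Gamma_c^2}\,e^{-t}\,\frac\mu\delta,\qquad
\mathcal H:=\frac{\delta H}{\kappa^2}=\frac{\delta}{\Gamma^2\mu}\,\mathcal M^2 .
\tag{7}
$$

Note that $\frac12\le\Gamma\le1$. Their logarithmic derivatives are

$$
(\ln\mathcal H)'=2D_0,\qquad \big(\ln(\mathcal M/\Gamma)\big)'=D_1,\qquad D_\alpha:=(1+\alpha m)k+p-3 .
$$

**Lemma 3.** *There is $c_1>0$ such that, for $t\ge t_1$ and $\alpha\in\{0,1\}$, $|D_\alpha|\le c_1$ implies $D_\alpha'\le-c_1$.*

*Proof.* Consider the values taken by $(a,p,\mu,k,J,K)$ for $t\ge t_1$ over all flows. By Lemma 2 their closure is compact. On it, Eq. (6) and the weak forms of all our inequalities hold, and $D_\alpha$ and $D_\alpha'$ are polynomials. It suffices to prove that $D_\alpha'<0$ at each point of the closure where $D_\alpha=0$.

Put $f=1+\alpha m$ and $j=(3+2\alpha)m-1$. At such a point $fk=3-p$, so $k>0$. Eqs. (5) and (6) give

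$$
(fA-\mu)p=j,\qquad D_\alpha'\le-2(1+\alpha)mk^2-(fA-\mu)Z .
$$

Suppose first that $fA\ge\mu$, so that $j\ge0$. Using $Z\ge-kp(2-p)$ and $2-p=fk-1$, we obtain

$$
D_0'\le-k(k\mu+j),\qquad D_1'\le k\big[k(5m^2-1)-(5m-1)\big].
$$

The first bound is negative, and so is the second if $5m^2\le1$. If $5m^2>1$, then $2-k\mu=Ap\le\frac32(3-fk)$ gives $k\le5/(1+5m)$. The bracket is then at most $-4/(1+5m)$.

Suppose now that $fA<\mu$. Then $j\le0$, so $\mu\ge\frac23$ and $f\le\frac65$. By Eq. (6),

$$
Z=\frac{2m(3-2p)}{\mu^2}+\frac{p(3-2p-2k)}{\mu}.
$$

Here $3-2p-2k\le-2$ and $3(3-2p)\le(3-p)^2\le\frac32k^2$. Therefore $(\mu-fA)Z\le\frac32mk^2-2|j|$, and $D_\alpha'\le-\frac12mk^2-2|j|<0$. ∎

**Proposition 1.** *Every flow has exactly one circular sound ray. It lies at $t=t_0\asymp1$, is a nondegenerate maximum of $H$, and satisfies*

$$
\Lambda\asymp\kappa,\qquad \Omega\asymp\kappa/\sqrt\delta .
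$$

*Furthermore, $|D_0|\asymp\min\{1,|t-t_0|\}$ for $t\ge t_1$, and $D_1\le-c_1$ beyond a fixed value of $t$.*

*Proof.* By Lemma 1, $k=1/(2t)+O(1)$ near $t=0$. Hence $D_1\ge D_0\ge1$ on $(0,t_1]$. Also $\mathcal M(t_1)\asymp\mathcal H(t_1)\asymp1$.

For small $\delta$, Lemma 1(ii) gives

$$
\mathcal M=2e^{-3t/2}\sqrt P+O(\delta),\qquad \mathcal H=2e^{-3t}\sqrt P+O(\delta)
\tag{8}
$$

on bounded intervals. For $\delta$ bounded below we use $\mathcal M\le4e^{-t}/\delta$. In either case $\mathcal M/\Gamma$ drops below its value at $t_1$ within a uniformly bounded interval. So $D_1$ changes sign there, and so does $D_0\le D_1$.

Lemma 3, together with the boundedness of $D_0$ and $D_0'$, gives the uniqueness of the zero and the stated bounds on $D_0$ and $D_1$. The logarithmic derivatives of $\mathcal M$ and $\mathcal H$ are bounded on $[t_1,t_0]$, so $\mathcal M(t_0)\asymp\mathcal H(t_0)\asymp1$. The remaining claims follow from

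$$
\frac{\Omega^2}{\kappa^2}=\frac{\mathcal H(t_0)}\delta,\qquad \frac{\Lambda^2}{\kappa^2}=-\mathcal M(t_0)^2D_0'(t_0).\qquad ∎
\tag{9}
$$

Let $x=\kappa r_*$, normalized by $x=0$ at $t_0$, so that $dt/dx=\mathcal M$. Define

$$
U=H/\Omega^2,\qquad U_0=R_{xx}/R,\qquad \beta=\Lambda/\kappa ,
$$

and let $w(x)=1$ for $x\le0$ and $w(x)=1/(1+x)$ for $x\ge0$.

**Lemma 4.** *There is a fixed $\theta_0>0$ such that $U$ and $U_0$ are holomorphic in $\Sigma=\{|\mathrm{Im}\,x|<\theta_0(1+|\mathrm{Re}\,x|)\}$ and satisfy*

- *(a) $|U|+|U_0|\lesssim(1+|x|)^{-2}$ in $\Sigma$;*
- *(b) $|U_{xx}(x)|\lesssim w(\mathrm{Re}\,x)^2\,U(\mathrm{Re}\,x)$ in $\Sigma$;*
- *(c) $-xU_x/U\asymp x^2w(x)/(1+|x|)$ for real $x$.*

*Proof.* Near the horizon $\mathcal M=2t(1+O(t))$, so $e^{2x}$ equals $t(1+O(t))$ times a constant of order one. On a fixed left half-plane, $t$ is therefore a holomorphic function of $e^{2x}$. There $U$ and $U_0$ are equal to $e^{2x}$ times bounded holomorphic functions of $e^{2x}$, and the factor for $U$ is close to a positive constant of order one. This proves (a)–(c) in that half-plane. We take $t_1$ so small that the half-plane overlaps the region $t\ge t_1$.

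For $t\ge t_1$, Proposition 1 shows that $\ln\mathcal M$ has bounded slope and that $\mathcal M/\Gamma$ eventually decays exponentially at a uniform rate. Integrating $dx=dt/\mathcal M$ gives $\mathcal M\asymp(1+|x|)^{-1}$. Now (c) follows from $U_x/U=2\mathcal MD_0$. Eq. (7) and $\mu\gtrsim\delta$ give $U\lesssim\mathcal M^2$.

Fix a real point $x_*$ in this region and use $\mathcal M(x_*)(x-x_*)$ as the independent variable. By Eq. (5), the functions $p,\mu,k,J,K$, $\mathcal M/\mathcal M(x_*)$ and $U/U(x_*)$ solve a polynomial system with uniformly bounded initial data. They are thus holomorphic and bounded on a disc about $x_*$ whose radius in $x$ is comparable to $1+|x_*|$.

Since $(\ln R)'=1+(q+W-1)p/2$, the function $U_0$ is $\mathcal M^2$ times a polynomial in these variables. This proves (a), and Cauchy's inequality gives (b). ∎

In particular, $1-U\asymp\min\{1,x^2\}$ on the real axis, and $U=1-\beta^2x^2+O(x^3)$ with $\beta\asymp1$.

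## 4 Quasi-normal acoustic frequencies

A perturbation of the form $e^{sT}\phi/R$ times a spherical harmonic obeys [5,6]

$$
-\phi_{xx}+\Big[\frac{s^2+\ell(\ell+1)H}{\kappa^2}+U_0\Big]\phi=0 .
\tag{10}
$$

For $\mathrm{Re}\,s>0$, let $\phi_\pm$ be the solutions asymptotic to $e^{\mp sx/\kappa}$ as $x\to\pm\infty$. The quasi-normal frequencies are the zeros of the analytic continuation of their Wronskian. They come in conjugate pairs. None has $\sigma>0$, because $-\partial_x^2+R_{xx}/R$ is a nonnegative operator.

For $\omega>0$ we work with the conjugate frequency and put

$$
\lambda=\frac{i\bar s}\kappa=\frac{\omega+i\sigma}\kappa,\qquad
\varepsilon=\frac{\kappa}{\sqrt{\ell(\ell+1)}\,\Omega}\asymp\frac{\sqrt\delta}\ell,\qquad z=\varepsilon^2\lambda^2 .
$$

For $\ell\ge1$, Eq. (10) becomes

$$
-\varepsilon^2\phi_{xx}+(U+\varepsilon^2U_0-z)\phi=0 .
\tag{11}
$$

Fix a small $\theta\in(0,\theta_0)$, let $g=1+i\theta$, and suppose that $\mathrm{Im}(g\lambda)>0$. By Lemma 4(a), the Volterra equations defining $\phi_\pm$ can be solved along half-lines in $\Sigma$ with directions $\pm g$. By Cauchy's theorem this gives their analytic continuation. Along these half-lines $\phi_\pm\sim e^{\pm i\lambda x}$ decay exponentially, while all independent solutions grow. Hence $s$ is a quasi-normal frequency exactly when Eq. (11) has a nonzero square-integrable solution on a contour in $\Sigma$ that ends in such half-lines.

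**Theorem 1.** *For every integer $N\ge0$ there are constants $C_N$ and $C_N'$, independent of the flow and of $\ell$, with the following properties.*

*(i) If $\ell\ge1$ and $\delta/\ell^2\le1/C_N$, there are quasi-normal frequencies $s_n=\sigma_n+i\omega_n$, $0\le n\le N$, which satisfy Eq. (1). The error constants depend only on $N$.*

*(ii) Let the flow and $\ell\ge0$ be arbitrary. If a quasi-normal frequency has $\sigma\ge-(N+1)\Lambda$ and $\omega\ge C_N'\kappa$, then the hypothesis of (i) holds and the frequency is one of $s_0,\dots,s_N$.*

*Proof. Step 1: localization.* Take a frequency as in (ii). Then $|\mathrm{Im}\,\lambda|\lesssim1$ and $\mathrm{Re}\,\lambda$ is large, so $\mathrm{Im}(g\lambda)>0$. We claim that $\ell\ge1$ and

$$
|\lambda-1/\varepsilon|\lesssim1 .
\tag{12}
$$

Use a contour $x=\xi+i\theta G(\xi)$, $\xi\in\mathbb R$, and a real function $\chi(\xi)$. A dot denotes $d/d\xi$. We require that $G(0)=0$, $0\le\dot G\le1$, $\dot G=1$ for large $|\xi|$ and $|\chi|\le1$, and that $\ddot G$ and $\dot\chi$ be uniformly bounded. Define

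$$
F(\xi):=-G\,U_x(\xi)+\chi\,\big(U(\xi)-|z|\big),
$$

and suppose that

$$
2\dot G+\chi\ge1,\qquad G^2w^2U\lesssim F \quad\text{on }\mathbb R .
\tag{13}
$$

Taylor's formula and Lemma 4(b) give, for $\theta$ small enough,

$$
\begin{aligned}
\mathrm{Re}\big[(i+\theta\chi)\dot x^{-2}\big]&=\theta(2\dot G+\chi)+O(\theta^2)\ge\theta/2,\\
\mathrm{Re}\big[(i+\theta\chi)(U(x)-|z|)\big]&=\theta F+O(\theta^2G^2w^2U)\ge\theta F/2 .
\end{aligned}
\tag{14}
$$

Normalize the solution by $\|\phi\|=1$ in $L^2(d\xi)$. Multiply Eq. (11) by $(i+\theta\chi)\bar\phi$, integrate by parts and take the real part. Then

$$
\varepsilon^2\|\dot\phi\|^2+\int F|\phi|^2\,d\xi\lesssim\varepsilon^2\|\dot\phi\|+\varepsilon^2+\big|z-|z|\big| .
$$

Since $|z-|z||=2\varepsilon^2|\lambda||\mathrm{Im}\,\lambda|$, we conclude that

$$
\inf F\lesssim\varepsilon^2|\lambda| .
\tag{15}
$$

It remains to choose $G$ and $\chi$. Note that $\xi^2w^2U\lesssim1-U$.

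(A) If $|z|\ge1$, take $G=\xi$ and $\chi=-1$. Then $F\ge(1-U)+(|z|-1)$, and Eq. (13) holds.

(B) If $\frac14\le|z|<1$, take $G=\xi$ and $\chi=c_0(2U-1)$. By Lemma 4(c) we can fix $0<c_0\le1$ such that $-\xi U_x\ge2c_0U(1-U)$. Then

$$
F\ge c_0\big[U(1-|z|)+|z|(1-U)\big]\ge\tfrac14c_0\max\{1-U,\,1-|z|\},
$$

and Eq. (13) holds again.

In both cases Eq. (15) gives $\big||\lambda|^2-\varepsilon^{-2}\big|\lesssim|\lambda|$, which implies Eq. (12).

(C) If $|z|<\frac14$, let $\xi_z$ be the negative solution of $U=2|z|$. Then $|\xi_z|\gtrsim1$. Take

$$
\dot G=\max\big\{0,\,1-\mathrm{dist}\big(\xi,\mathbb R\setminus(\xi_z,0)\big)\big\},\qquad \chi=\min\{1,\,U/|z|-1\}.
$$

The derivative $\dot\chi$ is bounded because $U_x/U$ is. Wherever $\dot G<1$ one has $\chi=1$, so the first condition in Eq. (13) holds. Furthermore, $G=\xi$ for $\xi\ge0$, $|G|\le1$ on $[\xi_z,0]$, and $|G|\asymp1+\xi_z-\xi$ for $\xi\le\xi_z$.

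Both terms of $F$ are nonnegative. Where $|z|/2\le U\le2|z|$, the first is $\gtrsim U$ by Lemma 4(c). Elsewhere the second is $\gtrsim U+|z|$. Thus $F\gtrsim U+|z|$.

For $\xi\ge\xi_z$ one has $G^2w^2\le1$. For $\xi\le\xi_z$, $U$ decreases exponentially from the value $2|z|$ at a uniform rate, so $G^2U\lesssim|z|$. This verifies Eq. (13). Now Eq. (15) gives $|\lambda|\lesssim1$, which is excluded when $C_N'$ is large.

For $\ell=0$, apply choice (A) to Eq. (11) with $U$ deleted and $\varepsilon=1$. Then $F=|z|$, and again $|\lambda|\lesssim1$. This proves the claim. By Eq. (12), increasing $C_N'$ forces $\varepsilon$ to be as small as we wish.

*Step 2: counting.* On the line $x=g\sqrt\varepsilon\,\tau$, Eq. (11) reads $L_\varepsilon\phi=\mathcal E\phi$, where

$$
L_\varepsilon=-g^{-2}\partial_\tau^2+\varepsilon^{-1}(U-1)+\varepsilon U_0,\qquad \mathcal E=\varepsilon\lambda^2-\varepsilon^{-1}.
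$$

The operator has domain $H^2(\mathbb R)$, and Eq. (12) confines $\mathcal E$ to a fixed bounded set.

We compare $L_\varepsilon$ with the rotated harmonic oscillator $L_0=-g^{-2}\partial_\tau^2-\beta^2g^2\tau^2$. The latter has domain $\{\phi\in H^2:\tau^2\phi\in L^2\}$ and compact resolvent. Its spectrum consists of the algebraically simple eigenvalues $-i(2n+1)\beta$, $n\ge0$ [16, Sec. 14.5].

Let $\varpi=1+\min\{|\tau|,\varepsilon^{-1/2}\}$. Since $ig=i-\theta$, Eq. (14) in case (A) with $|z|=1$ shows that, for small $\varepsilon$,

$$
\mathrm{Re}\,\langle(igL_\varepsilon+1)\phi,\phi\rangle\gtrsim\|\varpi\phi\|^2 .
$$

The same holds for the adjoint. Hence $\mathcal R_\varepsilon=(igL_\varepsilon+1)^{-1}$ exists and $\|\mathcal R_\varepsilon\varpi\|\lesssim1$.

The difference $L_0-L_\varepsilon$ is multiplication by a function of size $O\big(\sqrt\varepsilon\,\varpi\,(1+\tau^2)\big)$, and $(1+\tau^2)\mathcal R_0$ is bounded. Therefore

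$$
\|\mathcal R_\varepsilon-\mathcal R_0\|=\|ig\,\mathcal R_\varepsilon(L_0-L_\varepsilon)\mathcal R_0\|\lesssim\sqrt\varepsilon .
$$

This estimate is uniform because $\beta\asymp1$, and it implies convergence of the Riesz projections. In any fixed bounded set, the spectrum of $L_\varepsilon$ thus consists of one simple eigenvalue $\mathcal E_n=-i(2n+1)\beta+O(\sqrt\varepsilon)$ near each eigenvalue of $L_0$, and of nothing else.

Each $\mathcal E_n$ gives a quasi-normal frequency, with $\mathrm{Im}\,\lambda=-(n+\frac12)\beta+O(\sqrt\varepsilon)$. Together with Step 1, this proves existence and (ii).

*Step 3: the error terms.* With $\hbar=i\varepsilon$,

$$
-\varepsilon L_\varepsilon=-\hbar^2\partial_x^2+(1-U)+\hbar^2U_0 .
$$

The right side has the form of a Schrödinger operator with a real, nondegenerate well. Its formal Rayleigh–Schrödinger series for the $n$th level is $\hbar(\epsilon_0+\epsilon_1\hbar+\cdots)$, with $\epsilon_0=(2n+1)\beta$. Half-integer powers are absent by parity. The coefficients are real, and they are uniformly bounded by Lemma 4.

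The truncated eigenfunctions are polynomials in $X=x/\sqrt\hbar$ and $\sqrt\hbar$, multiplied by $e^{-\beta X^2/2}$. On our line $\mathrm{Re}\,X^2=2\theta\tau^2$, so they have Gaussian decay. Taylor's formula therefore yields a function $\tilde\phi$, within $O(\sqrt\varepsilon)$ of a normalized eigenfunction of $L_0$, such that

$$
\|(L_\varepsilon+i\epsilon_0-\varepsilon\epsilon_1)\tilde\phi\|\lesssim\varepsilon^2 .
$$

Apply the Riesz projection of $\mathcal E_n$. It is uniformly bounded and maps $\tilde\phi$ to an eigenfunction of norm $\asymp1$. We obtain $\mathcal E_n=-i\epsilon_0+\varepsilon\epsilon_1+O(\varepsilon^2)$, and hence

$$
\lambda=\frac{\sqrt{1+\varepsilon\mathcal E_n}}\varepsilon=\frac1\varepsilon-\frac{i\epsilon_0}2+\varepsilon\Big(\frac{\epsilon_1}2+\frac{\epsilon_0^2}8\Big)+O(\varepsilon^2).
$$

The term of order $\varepsilon$ is real. Taking real and imaginary parts gives Eq. (1). ∎

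The case $N=0$ gives a lower bound on the damping: for all flows and all $\ell$, every mode with $\omega\ge C_0'\kappa$ has $|\sigma|\gtrsim\kappa$.

## 5 Newtonian limit

We now connect the relativistic spectrum of [5] to the Newtonian spectrum of [6]. This result covers the monopole and all oscillating overtones. Its constants may depend on $\gamma$, $\ell$ and the mode.

**Theorem 2.** *Fix $1<\gamma<5/3$ and $\ell\ge0$. Let $\hat s_0$, with $\mathrm{Im}\,\hat s_0>0$, be a value of $s/\kappa$ at which the Bondi Wronskian has a zero of order $j$. As $v_\infty\to0$, exactly $j$ Michel values of $s/\kappa$, counted with multiplicity, converge to $\hat s_0$, and*

$$
s/\kappa=\hat s_0+O\big((r_H/r_c)^{1/j}\big).
$$

*If $j=1$, then $s/\kappa$ is a convergent power series in $r_H/r_c$. The Michel values have no other limit points in the open upper half-plane.*

*Proof.* By Eq. (3), $v_\infty\to0$ means $b\to0$, and $r_H/r_c=4b/(1+3b)$. Let $y=r/r_c$ and $\hat s=s/\kappa$.

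The function $\Phi$ is holomorphic in $(1/y,\zeta,b)$. Along the Bondi flow, $\partial_\zeta\Phi>0$ for $1<y\le\infty$. By the implicit function theorem, and by Lemma 1 at $y=1$, the solution $\zeta$ is holomorphic in $(1/y,b)$ near $[0,1]\times\{0\}$.

Consequently $dy/dx=y\mathcal M$ is holomorphic there. Its only zero is at $y=1$, with slope $2$. The potential $\mathcal V=\ell(\ell+1)H/\kappa^2+U_0$ is also holomorphic, vanishes at $y=1$, and is $O(y^{-2})$ at infinity.

Thus $y=1$ is a regular singular point of Eq. (10), with exponents $\pm\hat s/2$. Up to a nonzero factor, $\phi_-$ is the Frobenius solution with exponent $\hat s/2$. It is holomorphic in $(\hat s,b)$ as long as $\hat s$ is not a negative integer.

For large $y$, write $\phi_+=e^{-\hat sx}\psi$. As in [5], the continuation to $\mathrm{Im}\,\hat s>0$ is given by

$$
\psi(y)=1+\frac1{2\hat s}\int_y^{y-i\infty}\Big(1-e^{-2\hat s[x(\tilde y)-x(y)]}\Big)\mathcal V(\tilde y)\,\psi(\tilde y)\,dx(\tilde y).
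$$

For $y$ large and $|b|$ small, the argument of $dx/d\tilde y$ is arbitrarily small along the path. For $\hat s$ in a compact subset of the upper half-plane, the exponential then has modulus at most one. Since $\mathcal V$ is integrable, the Neumann series converges uniformly.

The Wronskian is therefore jointly holomorphic in $(\hat s,b)$. At $b=0$ it is the Bondi Wronskian, which does not vanish identically. Rouché's theorem and the implicit function theorem complete the proof. ∎

## 6 Dependency on γ and on the temperature near γ = 5/3

Theorem 2 is not uniform in $\gamma$. By Eq. (3), $\delta\to0$ along Michel flows precisely when $\gamma\to5/3$ and $v_\infty\to0$. Expanding that equation gives $9v_\infty^2=\eta(2-\eta)\delta^4+O(\delta^6)$. Restoring $c$,

$$
\delta^4=\Big[\frac{(5-3\gamma)^2}4+\frac{9v_\infty^2}{c^2}\Big]\big[1+O(\delta^2)\big],\qquad \eta=1-\frac{5-3\gamma}{2\delta^2}.
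\tag{16}
$$

Relativity thus affects the spectrum at leading order once $|5-3\gamma|\lesssim v_\infty/c$, even though $r_c\gg r_H$.

The function $P'-6P$ vanishes at $t=0$ with slope $2$. It is strictly concave, since its second derivative is $-5(2-\eta)e^t-7\eta e^{-t}$, and it tends to $-\infty$. It therefore has a unique positive zero $t_\eta$, which is simple. Define

$$
\mathsf A(\eta)^2=2e^{-3t}\sqrt P\,\Big|_{t_\eta},\qquad \mathsf B(\eta)^2=e^{-3t}(36P-P'')\,\Big|_{t_\eta}.
$$

**Theorem 3.** *For fixed $n$, as $\delta\to0$,*

$$
\frac{\omega_n}\kappa=\mathsf A(\eta)\sqrt{\frac{\ell(\ell+1)}\delta}\,\big[1+O(\delta)\big],\qquad
\frac{\sigma_n}\kappa=-\big(n+\tfrac12\big)\mathsf B(\eta)\,\big[1+O(\delta)\big],
$$

*uniformly in $\ell\ge1$ and $\eta$.*

*Proof.* Eq. (8) may be differentiated, and it gives $D_0=(P'-6P)/(4P)+O(\delta)$ on compact subsets of $t>0$. Hence $t_0=t_\eta+O(\delta)$ and $D_0'(t_0)=(P''-36P)/(4P)|_{t_\eta}+O(\delta)$. Insert these into Eq. (9) and apply Theorem 1. ∎

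**Bondi flow** ($\eta=0$). Here $y=e^{t_\eta}\approx1.42504$ is the root larger than one of $5(y-1)=6\ln y$. Then

$$
\mathsf A^2=\frac2{y^3}\sqrt{\frac{y-1}3},\qquad \mathsf B^2=\frac{10y-12}{y^3},
$$

so $\mathsf A\approx0.5100$ and $\mathsf B\approx0.8818$. As $\gamma\to5/3$,

$$
\frac{s_n}\kappa\simeq-0.8818\big(n+\tfrac12\big)+0.4609\,i\sqrt{\ell(\ell+1)}\,\Big(\frac53-\gamma\Big)^{-1/4}.
$$

This proves the exponent found empirically in [6]. It also supplies the prefactor for every $\ell\ge1$ and the limiting decay rates. The radius $1.425\,r_c$ agrees with Foglizzo's fit $\sqrt2\,r_c$ for the top of the barrier [7].

The table compares the leading terms with the values published in [6] for $\gamma=1.66$, where $\delta=0.1$.

| $\ell$ | $s_0/\kappa$ from Theorem 3 | $s_0/\kappa$ from [6] |
|---|---|---|
| 1 | $-0.441+2.281i$ | $-0.4345+2.260i$ |
| 2 | $-0.441+3.951i$ | $-0.4343+3.924i$ |
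| 3 | $-0.441+5.587i$ | $-0.4343+5.554i$ |

**Michel flow with $\gamma=5/3$** ($\eta=1$). Now $P=(e^t-1)^2e^{-t}$ and $e^{t_\eta}=7/5$, so

$$
\mathsf A^2=\frac{500}{343\sqrt{35}},\qquad \mathsf B^2=\frac{250}{343}.
$$

To leading order $\delta^2=3v_\infty/c$ and $\kappa=\frac{8\sqrt2}3(c/r_H)(v_\infty/c)^2$. Up to relative errors $O(\sqrt{v_\infty/c})$, we obtain

$$
\omega_n=\frac{8\sqrt2\,\mathsf A(1)}{3^{5/4}}\sqrt{\ell(\ell+1)}\,\frac c{r_H}\Big(\frac{v_\infty}c\Big)^{7/4},\qquad
\sigma_n=-\frac{16}3\Big(\frac57\Big)^{3/2}\big(n+\tfrac12\big)\frac c{r_H}\Big(\frac{v_\infty}c\Big)^{2}.
\tag{17}
$$

The two numerical prefactors are approximately $1.422$ and $3.220$. In particular, $\omega_n/\kappa\to\infty$ as $v_\infty\to0$, for every $\ell\ge1$.

## 7 Conclusions

The ringing of a polytropic accretion flow involves two frequency scales. The decay rates are set by $\kappa$, and the oscillation frequencies by $\kappa/\sqrt\delta$. The two are comparable unless the gas is cold and $\gamma$ is close to $5/3$. For fixed $\gamma<5/3$, Theorem 2 shows that the scaling proved in [6] for the Newtonian flow is indeed the limit of the relativistic spectrum.

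For a cold monatomic gas, $\kappa$, which was used in [6] to estimate the frequencies, is too small by a factor of order $(c/v_\infty)^{1/4}$. Such a flow rings for many more cycles. For $v_\infty=10$ km/s and $\ell=2$, the leading terms of Eq. (17) give a quality factor $\omega_0/(2|\sigma_0|)\approx14$. The data of [6] for $\gamma=4/3$ give about $1.9$.

Some questions remain open. Our error constants are uniform, but we have not computed them, so the numbers above are evaluations of leading terms and not certified enclosures. Theorem 1 does not locate the modes with $\omega<C_N'\kappa$, which include any weakly damped monopole modes, and it does not exclude slowly decaying modes in that range. For the oscillating modes in that range we have only the convergence statement of Theorem 2.
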